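\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\red}{\mathrm{red}}
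\newcommand{\alg}{\mathrm{alg}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Higher congruences for regular models]{Frobenius singularities and higher congruences\\ for rational points of regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth projective variety over a local field with residue field $\F_q$. Assume that, up to algebraic classes, its cohomology has coniveau or Hodge type at least $\kappa$. We determine modulo $q^\kappa$ the number of rational points of the special fibre of a regular model, under an explicit condition of Fedder type on the singularities of this fibre. For $\kappa=1$ the condition is empty, and one recovers the congruences of Esnault and of Berthelot--Esnault--R\"ulling. For $\kappa=2$ it holds if the fibre is $F$-rational. For any $\kappa$ it follows from a numerical bound on the tangent cones.
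\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a local field with ring of integers $R$, whose residue field $k$ has $q$ elements and characteristic $p$. Let $V$ be a smooth, projective, geometrically irreducible variety of dimension $n$ over $K$. Let $X$ be a regular, flat, projective model of $V$ over $R$, with special fibre $Y$. Esnault \cite[Th.~1.1]{E2} proved that $|Y(k)|\equiv 1$ modulo $q$ if the $\ell$-adic cohomology of $V$ has coniveau $1$ in positive degrees. This followed her theorem on varieties over finite fields \cite{E1} and its extension to families by Fakhruddin and Rajan \cite{FR}. For $p$-adic $K$, Berthelot, Esnault and R\"ulling \cite{BER} weakened the hypothesis to $H^m(V,\sO_V)=0$ for $m\ge1$. Esnault and Xu \cite{EX} showed that the congruence can fail for models which are not regular.

All these congruences are modulo $q$. The theorem of Ax and Katz suggests that coniveau or Hodge type $\ge\kappa$ should give congruences modulo $q^\kappa$, and this problem is raised in \cite[5.1, 5.4]{E2}. As observed there, some minimality of the model is needed, because one can blow up a point of $Y$. Esnault \cite{E3} showed that correcting the expected formula by the Betti numbers of $Y$ does not help. The positive results recorded in \cite[\S3]{E3} make assumptions on the specialization map itself. In Fakhruddin's it is an isomorphism, and in hers the map to the cohomology over the maximal unramified extension is injective. Her note ends by asking for a finer condition. We give one which is local on $Y$, can be tested on an equation, and is empty for $\kappa=1$.

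Let $(S,\m)$ be a regular local ring of characteristic $p$, and let $\m^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $\m$. Write $f\in\m^2$ as $\sum a_ib_i$ with $a_i,b_i\in\m$. The \emph{divided powers} $\gamma_r(f)\in S/\m^{[p]}$ are defined by
\begin{equation}\label{gamma}
\sum_{r\ge0}\gamma_r(f)\,y^r=\prod_i\ \sum_{j=0}^{p-1}\frac{(a_ib_i\,y)^j}{j!}.
\end{equation}
They depend only on $f$ modulo $\m^{[p]}$ (see \S2). For $r<p$ one has $\gamma_r(f)=f^r/r!$.

A reduced $k$-scheme of finite type and pure dimension $n$ has \emph{hypersurface singularities} if its tangent spaces at closed points have dimension at most $n+1$. This holds for $Y_\red$, since $X$ is regular. The completed local ring at a singular point is then $S/(f)$ with $S$ complete and $f\in\m^2$. The pair $(S,(f))$ is unique up to isomorphism.

\begin{defn}
Let $\lambda\ge0$ be an integer. A scheme with hypersurface singularities satisfies $(F_\lambda)$ if at each singular point, closed or not,
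\[
\m\cdot\gamma_{\lambda(p-1)}(f)\neq0\quad\text{in } S/\m^{[p]}.
\]
\end{defn}

Condition $(F_0)$ always holds. Condition $(F_1)$ reads $\m f^{p-1}\not\subset\m^{[p]}$, a form of Fedder's criterion \cite{Fe}.

We turn to the hypotheses on $V$. Fix $\kappa\ge1$ and a prime $\ell\ne p$. A bar denotes base change to an algebraic closure, and cohomology has coefficients in $\Ql$ unless stated otherwise. For $a<\kappa$, let $H^{2a}_\alg\subset H^{2a}(\bar V)$ be spanned by the classes of cycles defined over $K$, and let $r_a$ be its dimension. In all other degrees put $H^m_\alg=0$. We consider two conditions.
\begin{itemize}
\item[$(C_\kappa)$] For all $m$, the group $H^m(\bar V)$ is spanned by $H^m_\alg$ and by classes supported in codimension $\ge\kappa$.
\item[$(H_\kappa)$] For all $a<\kappa$, one has $H^b(V,\Omega^a_V)=0$ for $b\ne a$, and $\dim H^a(V,\Omega^a_V)\le r_a$.
\end{itemize}
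For instance, $(H_\kappa)$ holds, with all $r_a=1$, if $\kappa\le n+1$ and the Hodge numbers $h^{a,b}(V)$ with $a<\kappa$ are those of $\P^n$.

\begin{thm}\label{main}
Assume that $V$ satisfies $(C_\kappa)$ or $(H_\kappa)$, and that $Y_\red$ satisfies $(F_{\kappa-1})$. Then
\begin{equation}\label{cong}
|Y(k)|\equiv 1+r_1q+\dots+r_{\kappa-1}q^{\kappa-1}\pmod{q^\kappa}.
\end{equation}
\end{thm}

There is no restriction on $p$, on the characteristic or ramification of $K$, or on $n$. The singularities need not be isolated, and no resolution is assumed. For $\kappa=1$, case $(C_1)$ is \cite[Th.~1.1]{E2}, and case $(H_1)$ for $p$-adic $K$ is the congruence of \cite{BER} for projective models.

At a singular closed point of $Y_\red$, the tangent cone is defined by a form in $n+1$ variables. Denote by $m$ its degree, and by $c$ the codimension in $\A^{n+1}$ of the common zero set of its partial derivatives.

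\begin{cor}\label{cor}
Assume that $V$ satisfies $(C_\kappa)$ or $(H_\kappa)$. Then \eqref{cong} holds in each of the following cases.
\begin{itemize}
\item[i)] $\kappa=2$ and $Y_\red$ is $F$-rational.
\item[ii)] $c\,(p-m+1)>(\kappa-1)\,m\,(p-1)$ at every singular closed point of $Y_\red$.
\end{itemize}
The inequality in {\rm ii)} holds if $c>(\kappa-1)m$ and $p-1>(m-2)\big((\kappa-1)m+1\big)$.
\end{cor}

For double points the condition is that the Hessian has rank at least $2\kappa-1$, for every $p$. This bound is optimal (see 6.2).

Without any assumption on the singularities, a congruence modulo $q^\kappa$ still holds, with one more term. Let $F$ be the geometric Frobenius of $k$ and put
\[
|Y|^*=q^n\sum_m(-1)^m\Tr\big(F^{-1}\mid H^m(\bar Y)\big).
\]
This is an integer, determined by the zeta function of $Y$.

\begin{thm}\label{all}
If $V$ satisfies $(C_\kappa)$ or $(H_\kappa)$, then for every regular projective model
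\[
|Y(k)|\equiv q\,|Y|^*+(1-q)\sum_{a<\kappa}r_aq^a\pmod{q^\kappa}.
\]
Hence \eqref{cong} holds if and only if $|Y|^*\equiv|Y(k)|$ modulo $q^{\kappa-1}$.
\end{thm}

So what one needs is Poincar\'e duality on $Y$ modulo $q^{\kappa-1}$, and most of the article is devoted to it. Call an $\ell$-adic complex on a $k$-scheme \emph{$q^\lambda$-divisible} if at every closed point $z$, the Frobenius eigenvalues on its stalk cohomology lie in $|k(z)|^\lambda\bar\Z$. We use the same word for a representation of the Weil group of $K$, with a lifting $\Phi$ of $F$ in place of $F$. For $Y$ of pure dimension $n$ with dualizing complex $K_Y$, put $\D_Y=K_Y(-n)[-2n]$. The fundamental class is a morphism $\Ql\to\D_Y$, which is an isomorphism on the smooth locus.

\begin{thm}\label{dual}
Let $Y$ be any $k$-scheme with hypersurface singularities satisfying $(F_\lambda)$. Then the cone of $\Ql\to\D_Y$ is $q^\lambda$-divisible.
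\end{thm}

As in \cite{E2}, Gabber's purity theorem on $X$ supplies one further power of $q$. This gives the next statement, which needs no hypothesis on the cohomology of $V$. We write $M^u$ for the largest subspace of $M$ on which the inertia group $I$ of $K$ acts unipotently.

\begin{thm}\label{sp}
If $X$ is a regular projective model of $V$ and $Y_\red$ satisfies $(F_{\kappa-1})$, then the kernel and the cokernel of the specialization map $H^m(\bar Y)\to H^m(\bar V)^u$ are $q^\kappa$-divisible for all $m$.
\end{thm}

The proof of Theorem \ref{dual} has an $\ell$-adic and a $p$-adic part. In \S4, perverse sheaves and a perturbation of the equation reduce it to a projective hypersurface with a single singular point. There, weights let us read the relevant eigenvalues off the zeta function, and so pass to rigid cohomology. In \S3 we show that a rigid class supported at the singular point defines a functional on differential forms which is continuous for the topology given by the order of vanishing at that point. Condition $(F_\lambda)$ makes a matrix of Cartier operators surjective. These two facts together force the slopes to be at least $\lambda$.

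Several ideas are borrowed. The Frobenius structure in \S3 is Dwork's \cite{Dw}, and its comparison with forms having poles on the hypersurface goes back to Katz \cite{Ka}. Our surjectivity is a local counterpart of the higher Hasse--Witt conditions of Beukers and Vlasenko \cite{BV}, and it is used much as test elements are in \cite{Sm}. The estimate behind Corollary \ref{cor} ii) follows the Jacobian ideal argument of Bhatt and Singh \cite{BS}. For $\lambda=1$, Theorem \ref{dual} is close to Baudin's theorem that $F$-rational singularities are $\Q_p$-rational \cite{Ba}. Over the complex numbers, the counterpart of $(F_\lambda)$ is that the minimal exponent exceeds $\lambda$. Hodge theoretic analogues of Theorems \ref{dual} and \ref{sp} are in \cite{FL}, \cite{KL}, \cite{PP}, and the lower bound $c/m$ for the minimal exponent is in \cite{MP}. Kawakami and Witaszek \cite{KW} have defined higher $F$-rational singularities through Cartier operators. We have not compared their notion with $(F_\lambda)$.

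\section{Divided powers of the equation of a hypersurface}

Let $S$ be as in the introduction, with dimension $N$ and residue field $k'$. Then
\[
T:=S/\m^{[p]}\cong k'[x_1,\dots,x_N]/(x_1^p,\dots,x_N^p).
\]
Taking the coefficient of $(x_1\cdots x_N)^{p-1}$ in a product is a perfect pairing on $T$. Writing $\ord$ for the lowest degree of a monomial, we have $\m g\ne0$ if and only if $\ord g<N(p-1)$.

The maximal ideal of $T$ has a divided power structure \cite[3.2.4, 3.7]{BO}. For any such structure and $a,b\in\m$, one has $\gamma_r(ab)=a^r\gamma_r(b)=0$ for $r\ge p$. So the divided powers of $f\in\m^2$ are given by \eqref{gamma}, which is therefore independent of choices. Also $\gamma_r(uf)=u^r\gamma_r(f)$, so $(F_\lambda)$ is well defined. We write $\gamma_r$ for $\gamma_r(f)$ and put $\gamma_r=0$ for $r<0$. Differentiating \eqref{gamma} and using $a_i^p=b_i^p=0$ gives
\begin{equation}\label{der}
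\partial\gamma_r/\partial x_i=\gamma_{r-1}\,\partial f/\partial x_i .
\end{equation}

\begin{lem}\label{order}
\begin{itemize}
\item[i)] If $r\ge1$ and $\gamma_r\ne0$, then $\ord\gamma_{r-1}\le\ord\gamma_r-2$. In particular $\m\gamma_{r-1}\ne0$.
\item[ii)] Assume $\m\gamma_{\lambda(p-1)}\neq0$. If $c_1,\dots,c_\lambda\in k'$ are not all zero, then $\m\sum_jc_j\gamma_{pj-i}\ne0$ for some $1\le i\le\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
The lowest homogeneous part of $\gamma_r$ has positive degree and all its exponents are less than $p$. So it has a nonzero partial derivative, and \eqref{der} gives i). For ii), let $i$ be the least index with $c_i\ne0$. By i), the sum has the same order as its first term $c_i\gamma_{i(p-1)}$, and this order is at most $\ord\gamma_{\lambda(p-1)}<N(p-1)$.
\end{proof}

Let $Y$ have hypersurface singularities, and let $z$ be a closed point. After a finite extension of $k$, a general linear projection from an affine neighbourhood of $z$ to $\A^{n+1}$ is finite, is unramified at $z$, and has $z$ as the only point of its fibre. It identifies $Y$ near $z$ with a hypersurface. Since finite extensions of $k$ do not affect $(F_\lambda)$, local questions reduce to hypersurfaces in affine space.

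\begin{lem}\label{slice}
Let $Y=\{f=0\}\subset\A^N$. Let $Z$ be an irreducible closed subset of dimension $d$ of the singular locus, with generic point $\zeta$, and let $r\ge0$. The following holds for all closed points $z$ in a dense open subset of $Z$.
\begin{itemize}
\item[i)] If $\gamma_r(f)=0$ at $\zeta$, then $\gamma_r(f)=0$ at $z$.
\item[ii)] If $\m\gamma_r(f)\ne0$ at $\zeta$, then $\m\gamma_r(f|_A)\ne0$ at $z$ for every affine subspace $A$ over $k(z)$ of dimension $N-d$ which is transversal to $Z$ at $z$.
\end{itemize}
\end{lem}

\begin{proof}
Near $\zeta$ we may assume that $Z$ is smooth, that its ideal $J$ is generated by $u_1,\dots,u_{N-d}$, and that $f=\sum a_ib_i$ with $a_i,b_i\in J$. Formula \eqref{gamma} defines an element $\gamma\in\sO/J^{[p]}$ which maps to all the divided powers in the statement. This proves i). In ii), some $u_j\gamma$ is nonzero at $\zeta$. After shrinking, it lies in $J^s+J^{[p]}$ for some $s$, and has nowhere vanishing image in the free $\sO_Z$-module $(J^s+J^{[p]})/(J^{s+1}+J^{[p]})$. The fibre of this module at $z$ is the part of degree $s$ of the ring $T$ attached to $(A,z)$.
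\end{proof}

\begin{prop}\label{criteria}
Let $Y$ have hypersurface singularities.
\begin{itemize}
\item[i)] If $Y$ is $F$-rational, it satisfies $(F_1)$.
\item[ii)] If $c(p-m+1)>\lambda m(p-1)$ at all singular closed points, $Y$ satisfies $(F_\lambda)$.
\end{itemize}
\end{prop}

\begin{proof}
i) The local rings of $Y$ are Gorenstein and $F$-finite, hence strongly $F$-regular \cite{HH}. By Glassbrenner's criterion \cite{Gl}, at a singular point we have $\m f^{p^e-1}\not\subset\m^{[p^e]}$ for some $e\ge1$. Suppose $\m f^{p-1}\subset\m^{[p]}$. Then $\m f^{p^e-1}\subset(\m f^{p^{e-1}-1})^{[p]}$ for all $e$, and induction gives a contradiction.

ii) At a singular closed point, let $f_m$ be the initial form of $f$, and let $J$ be the ideal of its partial derivatives. Extend the residue field to an infinite one. Then $J$ contains a regular sequence of $c$ forms of degree $m-1$, which can be completed to a system of parameters by $p$-th powers of linear forms. Hence $T/JT$ vanishes in degrees greater than $c(m-2)+(N-c)(p-1)$.

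Let $\nu$ be maximal with $\gamma_\nu(f_m)\ne0$. This element is homogeneous of degree $m\nu$, and $J$ kills it by \eqref{der}. By the perfect pairing, $T/JT$ is nonzero in degree $N(p-1)-m\nu$. Therefore
\begin{equation}\label{nu}
m\nu\ge c(p-m+1).
\end{equation}
Thus $\nu\ge r:=\lambda(p-1)+1$, and $\gamma_r(f_m)\ne0$ by Lemma \ref{order} i). This is the part of degree $mr$ of $\gamma_r(f)$. So $\gamma_r(f)\ne0$ at all singular closed points, hence at all singular points by Lemma \ref{slice} i). Now apply Lemma \ref{order} i) again.
\end{proof}

\section{Slopes of the rigid cohomology classes supported at a singular point}

Let $W=W(k)$, with fraction field $K_0$ and $|p|=1/p$. Let $N\ge2$ and $\m=(x_1,\dots,x_N)\subset k[x]$, and let $f\in\m^2$ be nonzero. Put $U=\A^N\setminus\{f=0\}$ and $D=\P^N\setminus U$. Let $\Lambda$ be the image of
\[
H^{N-1}_{\{0\},\rig}(D)\to H^{N-1}_\rig(D)\to H^N_{c,\rig}(U).
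\]
It is stable under Frobenius. For finiteness, excision, purity and Poincar\'e duality in rigid cohomology we refer to \cite{Be1}, \cite{Be2}.

\begin{thm}\label{padic}
If $\m\gamma_{\lambda(p-1)}(f)\ne0$, then every eigenvalue $\beta$ of $F$ on $\Lambda$ satisfies $|\beta|\le|q^\lambda|$.
\end{thm}

Let $G=\sum a_ux^u\in W[x]$ be the lifting of $f$ with Teichm\"uller coefficients, and let $G^*$ be $x_0$ times its homogenization. Let $\sP$ be the rigid analytic projective space, with homogeneous coordinates normalized to have maximum $1$. For $\eta<1$ put
\[
\sD_\eta=\{|G^*|\le\eta\},\qquad \sU_\eta=\{|G^*|\ge\eta\},\qquad A=\bigcup_\eta\Gamma(\sU_\eta,\sO).
\]
All radii are taken in $p^\Q$. We identify $A$ with the overconvergent $N$-forms by means of $dx_1\wedge\dots\wedge dx_N$. Then $H^N_\rig(U)$ is a quotient of $A$, and Poincar\'e duality gives a surjection
\[
\rho:A\to M:=\Lambda^\vee .
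\]

Let $\sigma$ be the lifting of the $p$-th power map to $A$ with $\sigma(x_i)=x_i^p$. The monomials $x^u$ with $0\le u_i<p$ are a basis of $A$ over $\sigma(A)$. Define $\psi(\sum\sigma(g_u)x^u)=g_{(p-1,\dots,p-1)}$. On $N$-forms one has $\psi\sigma^*=p^N$. Moreover $\psi$ preserves exact forms, being up to a scalar the trace map of \cite{MW}. So $\psi$ induces the transpose of Frobenius on cohomology. Thus there is a $\sigma^{-1}$-linear map $\tau:M\to M$ with
\[
\rho\psi=\tau\rho ,
\]
and if $q=p^e$, then $\tau^e$ is the transpose of $F|_\Lambda$. Fix a norm on $M$, and let $|g|_r$ be the supremum norm on the ball $|x|\le r$.

\begin{lem}\label{cont}
The map $\rho$ is continuous on each $\Gamma(\sU_\eta,\sO)$. For each $\eta<1$ there are $r<1$ and $C$ such that
\[
\|\rho(g/G^i)\|\le C\eta^{-i}|g|_r\qquad\text{for all } g\in K_0[x],\ i\ge0.
\]
\end{lem}

\begin{proof}
It suffices to treat the pairing with one element of $\Lambda$. This element is the boundary of a class $\xi\in H^{N-1}(]D[,\Omega^\bullet)$ which vanishes in $H^{N-1}_\rig(D\setminus\{0\})=H^{N-1}(]D[,j^\dagger\Omega^\bullet)$. Let $\xi_0\in H^{N-1}(\sD_\eta,\sO)$ be its image under $\Omega^\bullet\to\sO$. The product with an $N$-form factors through this projection. So by the definition of the duality pairing, its value on $\omega\in\Gamma(\sU_\eta,\Omega^N)$ is $\pm\Tr\partial(\xi_0\omega)$. Here $\Sigma=\sD_\eta\cap\sU_\eta$, the map
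\[
\partial:H^{N-1}(\Sigma,\Omega^N)\to H^N(\sP,\Omega^N)
\]
is the Mayer--Vietoris boundary, and $\Tr$ identifies its target with $K_0$.

Coherent cohomology of a separated quasi-compact rigid space is computed by \v Cech complexes of Banach spaces. Restrictions, products and Mayer--Vietoris boundaries are continuous for the resulting topologies. The space $H^N(\sP,\Omega^N)$ is Hausdorff, because it has finite dimension. This proves the first assertion.

As $\sD_\eta$ is quasi-compact, its cohomology commutes with the direct limit defining $j^\dagger$. So there is $r<1$ such that $\xi_0$ vanishes on the complement in $\sD_\eta$ of the open ball $|x|<r$. It also vanishes on the affinoid $\sD_\eta\cap\{|x|\le r\}$. Hence $\xi_0=\partial'\zeta$, where $\partial'$ is the Mayer--Vietoris boundary for these two pieces. Restricting to $\Sigma$, we get $\partial(\xi_0\omega)=\partial\partial'(\zeta\omega)$, where $\zeta\omega$ is a class on $\{|x|=r,\ |G|=\eta\}$. The pairing is therefore bounded by a constant times the supremum of $\omega$ on this set.
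\end{proof}

Let $\varpi\in\Q_p(\mu_p)$ be a root of $\sum_{i\ge0}z^{p^i}/p^i$ with $|\varpi|=|p|^{1/(p-1)}$. From now on we extend scalars in $A$ and $M$ to $K_1=K_0(\varpi)$, with $\sigma(\varpi)=\varpi$. Let $O$ be the ring of integers of $K_1$.

\begin{lem}\label{dwork}
There are $O$-linear maps $\rho_i:O[[x]]\to M$ for $i\ge1$, and polynomials $\Theta_s\in W[x]$, zero for $s<0$, with the following properties.
\begin{itemize}
\item[i)] The image of $\Theta_s$ in $k[x]/\m^{[p]}$ is $\gamma_s(f)$.
\item[ii)] The images of the $\rho_i$ span $M$. There are $r<1$ and $C$ with $\|\rho_i(g)\|\le C|g|_r$ for all $i$ and $g$.
\item[iii)] With $u_j=\varpi^{(p-1)j}/p$, which is $p^{j-1}$ times a unit, one has
\[
\tau\rho_i(g)=\sum_{j\ge1}u_j\,\rho_j\big(\psi(\Theta_{pj-i}\,g)\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $A[y]^\dagger$ be the ring of series $\sum h_iy^i$ whose coefficients decrease exponentially on some $\sU_\eta$. Put $\sigma(y)=y^p$ and $\psi(\sum h_iy^i)=\sum\psi(h_{pi})y^i$. We shall use the estimates $|\varpi^i|\le|i!|$ and $|(i-1)!|\le C\,i\,|\varpi|^i$. For $h\in yA[y]^\dagger$ define
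\[
\sL(h)=\sum_{i\ge1}\frac{(i-1)!\,h_i}{(-\varpi G)^i}\in A .
\]
Let $\nabla=y\,\partial/\partial y+\varpi yG$. A telescoping sum gives $\sL(\nabla H)=-H_0$ for $H\in A[y]^\dagger$. Every $h\in yA[y]^\dagger$ is of the form $\nabla H$, with
\[
H_j=-\frac{(-\varpi G)^j}{j!}\sum_{i>j}\frac{(i-1)!\,h_i}{(-\varpi G)^i}.
\]

Let $E(z)=\exp(\sum z^{p^i}/p^i)\in\Z_p[[z]]$ be the Artin--Hasse series. Put $\varpi_i=\sum_{j\le i}\varpi^{p^j}/p^j$ and $\epsilon(z)=\exp(\sum_{i\ge1}\varpi_iz^{p^i})$. Comparing logarithms gives
\begin{equation}\label{AH}
E(\varpi z)\,\epsilon(z^p)=\exp(\varpi z-\varpi z^p)\,\epsilon(z).
\end{equation}
Since $\varpi_i=-\sum_{j>i}\varpi^{p^j}/p^j$, its valuation for $i\ge1$ is at least
\[
\frac{p^{i+1}}{p-1}-(i+1)\ \ge\ \frac1{p-1}+\frac{p^i}2 .
\]
So $\epsilon$ and $1/\epsilon$ converge and are bounded by $1$ on $|z|<p^{1/2}$. Put
\[
\Theta=\prod_uE(\varpi ya_ux^u)=\sum_s\Theta_s\,(\varpi y)^s,\qquad
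\epsilon_G=\prod_u\epsilon(ya_ux^u)=\sum_j\epsilon_j\,y^j .
\]
The series $\Theta$ and $\epsilon_G^{\pm1}$ are overconvergent, and the polynomial $\epsilon_j$ has Gauss norm at most $p^{-j/2}$. Assertion i) follows from \eqref{gamma}, because $E(z)\equiv\sum_{j<p}z^j/j!$ modulo $z^p$.

Let $\theta=\exp(\varpi yG-\varpi y^p\sigma(G))$. By \eqref{AH} we have $\theta\epsilon_G=\Theta\,\sigma(\epsilon_G)$, so $\theta$ is overconvergent. The operator $\alpha(h)=\psi(\theta h)$ satisfies $\alpha\nabla=p\nabla\alpha$ and $(\alpha H)_0=\psi(H_0)$. For $h=\nabla H$ we obtain
\[
\sL(\alpha h)=-p\,\psi(H_0)=p\,\psi\sL(h).
\]
Put $\rho'(h)=\rho\sL(\epsilon_Gh)$. As $\epsilon_G\psi(\Theta h)=\alpha(\epsilon_Gh)$, it follows that
\[
\rho'(\psi(\Theta h))=p\,\tau\rho'(h).
\]
For a polynomial $g$ define $\rho_i(g)=\rho'((\varpi y)^ig)$. The last identity is then iii).

Explicitly,
\[
\rho_i(g)=\sum_{j\ge0}\pm(i+j-1)!\,\varpi^{-j}\rho(\epsilon_jg/G^{i+j}).
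\]
Choose $\eta>\max(|\varpi|,p^{-1/2})$ in Lemma \ref{cont}. The $j$-th term has norm at most
\[
C(i+j)\,(|\varpi|/\eta)^i\,(p^{-1/2}/\eta)^j\,|g|_r .
\]
This gives the bound in ii). Hence $\rho_i$, and with it iii), extends to $O[[x]]$ by $(x)$-adic continuity. Finally, $\rho(g/G^i)$ is a multiple of $\rho'(\epsilon_G^{-1}y^ig)$, so it lies in the span of the images of the $\rho_j$. The elements $\rho(g/G^i)$ span $M$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
Let $L\subset M$ be the $O$-module generated by the images of the $\rho_i$. It is a lattice by Lemma \ref{dwork} ii). It suffices to prove
\[
\tau L\subset p^\lambda L .
\]
For $\lambda=0$ this follows from Lemma \ref{dwork} iii). Let $\lambda\ge1$. By Lemma \ref{order} i) the hypothesis also holds for $\lambda-1$, so by induction $\tau L\subset p^{\lambda-1}L$.

Put $P=O[[x]]^{\oplus\lambda}$ and $\fa=(x_1,\dots,x_N)$. Define $\Psi:P\to P$ and $\tilde\rho:P\to L$ by
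\[
\Psi(g)_j=\sum_{i=1}^\lambda\psi(\Theta_{pj-i}\,g_i),\qquad\tilde\rho(g)=\sum_{i=1}^\lambda\rho_i(g_i).
\]
Lemma \ref{dwork} iii) gives
\begin{equation}\label{trunc}
\tau\tilde\rho(g)\equiv\sum_{j=1}^\lambda u_j\,\rho_j(\Psi(g)_j)\pmod{p^\lambda L}.
\end{equation}

We claim that $\Psi(\fa P)=P$. Since $\Psi(\sigma(h)g)=h\Psi(g)$, the left side is a submodule. By Nakayama's lemma it suffices to show that it surjects onto $k^\lambda$. Suppose a nonzero linear form $(c_j)$ kills its image. Then for all $i\le\lambda$ and $g\in\m$, the coefficient of $(x_1\cdots x_N)^{p-1}$ in $g\sum_jc_j^p\gamma_{pj-i}$ vanishes. By the perfect pairing this contradicts Lemma \ref{order} ii). The claim follows, and it implies
\[
\Psi(\fa^{pa+1}P)\supset\fa^aP\qquad(a\ge0).
\]

Next we show that $\tilde\rho(\fa^aP)\subset pL$ for all $a\ge0$. For large $a$ this follows from Lemma \ref{dwork} ii), and we argue by descending induction. Given $g\in\fa^aP$, choose $g'\in\fa^{pa+1}P$ with $u_j\Psi(g')_j=p^{\lambda-1}g_j$ for all $j\le\lambda$. Then $\tilde\rho(g')\in pL$, so $\tau\tilde\rho(g')\in p^\lambda L$. By \eqref{trunc}, $p^{\lambda-1}\tilde\rho(g)\in p^\lambda L$, as wanted. In particular $\tilde\rho(P)\subset pL$.

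Now let $i\ge1$ and $g\in O[[x]]$ be arbitrary. Choose $g'\in P$ with $\Psi(g')_j=\psi(\Theta_{pj-i}\,g)$ for $j\le\lambda$. Then $\tau\rho_i(g)\equiv\tau\tilde\rho(g')$ modulo $p^\lambda L$, and $\tau\tilde\rho(g')\in p\,\tau L\subset p^\lambda L$.
\end{proof}

\section{Eigenvalues of Frobenius on the defect of Poincar\'e duality}

We use Deligne's integrality theorem in the following form: for a morphism $g$ of $k$-schemes of finite type, $Rg_!$ and $Rg_*$ preserve $q^\lambda$-divisibility. See \cite[Th.~5.2.2]{De1}, \cite{Zh}, and the statement in \cite[Th.~2.10]{LZ2}. Hence so does $i^!$ for an immersion $i$. So does the intermediate extension of a lisse sheaf, which is built from direct images and truncations \cite[2.1.11]{BBD}.

Let $Y$ be locally a hypersurface, of dimension $n$. Then $\Ql[n]$ is perverse of weights $\le n$, and it has no nonzero quotient supported in dimension $<n$. As pure perverse sheaves are geometrically semisimple \cite[5.3.8]{BBD}, we get an exact sequence
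\begin{equation}\label{N}
0\to\sN\to\Ql[n]\to\IC_Y\to0,
\end{equation}
where $\sN$ has weights $\le n-1$ and is supported on the singular locus. For $n\ge1$ and $z$ a rational point, $H^n_{\{z\}}(\bar Y)$ is the largest subobject of $\Ql[n]$ supported at $z$. It lies in $\sN$, so it has weights $\le n-1$.

\begin{thm}\label{ladic}
Let $N\ge2$, and let $f\in\m^2\subset k[x_1,\dots,x_N]$ be nonzero with $\m\gamma_{\lambda(p-1)}(f)\ne0$. Let $Y=\{f=0\}$. Then $H^{N-1}_{\{0\}}(\bar Y)$ is $q^\lambda$-divisible.
\end{thm}

We first make the singularity isolated without losing eigenvalues.

\begin{lem}\label{perturb}
After a finite extension of $k$, there is a hypersurface $Y'\subset\P^N$, smooth outside $0$, with an affine equation congruent to $f$ modulo $\m^{[p]}$, such that every eigenvalue of $F$ on $H^{N-1}_{\{0\}}(\bar Y)$ occurs on $H^N_c(\bar\P^N\setminus\bar Y')$.
\end{lem}

\begin{proof}
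Let $U$ and $D$ be as in \S3, and let $j:U\to\P^N$ be the inclusion. We omit bars. We have $H^{N-1}_{\{0\}}(Y)=H^N_{\{0\}}(\P^N,j_!\Ql)$. This is the largest subobject supported at $0$ of the perverse sheaf $j_!\Ql[N]$. By Artin's vanishing theorem the quotient has no $H^{-1}_c$ on $\A^N$. Hence
\begin{equation}\label{inj}
H^N_{\{0\}}(\P^N,j_!\Ql)\hookrightarrow H^N_c(U).
\end{equation}

By \cite[Th.~4.1]{deJ} there is an alteration $\pi:P'\to\P^N$, with $P'$ smooth and projective, such that $\pi^{-1}(D)$ is a strict normal crossing divisor and $E=\pi^{-1}(0)$ is a union of some of its components. Let $D'$ be the union of the other components. Put $E^\circ=E\setminus D'$, and let $v:P'\setminus E\to P'$ be the inclusion. Choose $s>N(p-1)$ so large that every element of $\m^s$ vanishes along each component of $E$ to higher order than $f$. Choose $\delta>\max(s,\deg f)$. Let $B$ be the affine space of polynomials $h\in\m^s$ of degree $\le\delta$, and let $Y_h$ be the projective hypersurface of degree $\delta$ defined by $f+h$. The complements $U_h=\P^N\setminus Y_h$ form a smooth affine morphism $g:\mathbf U\to B$, with $U_0=U$.

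By the choice of $s$, after removing the components of $E$ from the divisor $\pi^*Y_h$, what remains meets $E$ exactly in $E\cap D'$, for every $h$. So $\pi^{-1}(\mathbf U)\cup(E^\circ\times B)$ is open in $P'\times B$, and $E^\circ\times B$ is closed in it. Consider the pullback of $Rv_*\Ql$ to this open set. Its boundary map in cohomology with proper supports over $B$, followed by the trace of $\pi$, is a morphism from a geometrically constant sheaf
\[
b:H^{N-1}_c(E^\circ,Rv_*\Ql)_B\to R^Ng_!\Ql .
\]

Let $j':\pi^{-1}(U)\to P'$ be the inclusion. Because the crossings are normal, $Rv_*v^*j'_!\Ql$ vanishes along $D'$. Therefore
\[
H^{N-1}_c(E^\circ,Rv_*\Ql)=H^N_E(P',j'_!\Ql),
\]
and at $h=0$ the boundary map is the map which forgets supports. The composite of $\pi^*$ with the trace is multiplication by $\deg\pi$. So the image of the stalk $b_0$ contains the image of \eqref{inj}.

As $g$ is affine, $Rg_!\Ql[N+\dim B]$ lies in perverse degrees $\ge0$, and $R^ig_!\Ql=0$ for $i<N$. Hence $R^Ng_!\Ql$ has no nonzero local section with nowhere dense support. The kernel of $b$ at the generic point is thus contained in the kernel of $b_0$. It follows that every eigenvalue of $F$ on the image of $b_0$ occurs on $H^N_c(U_h)$, over a field of definition of $h$, for all closed points $h$ of a dense open subset of $B$.

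Since $\delta>s$, the elements of $B$ generate the $1$-jets of $\sO(\delta)$ at each point of $\P^N\setminus\{0\}$. So a general $Y_h$ is smooth outside $0$. Finally $\m^s\subset\m^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladic}]
We may enlarge $k$. Put $n=N-1$. Take $Y'$ as in Lemma \ref{perturb}, with complement $U'$, and a hyperplane $H\not\ni0$ transversal to $Y'$. Let $\beta$ be an eigenvalue of $F$ on $H^n_{\{0\}}(\bar Y)$. It is an algebraic integer of weight $<n$, and it occurs on $H^N_c(\bar U')$.

In $\ell$-adic as well as in rigid cohomology, $H^i_c(U')=0$ for $i<N$, and there are exact sequences
\begin{gather*}
H^{i-1}(Y')\to H^i_c(U')\to H^i(\P^N),\\
H^{i-3}(Y'\cap H)(-1)\to H^{i-1}(Y')\to H^{i-1}(Y'\setminus H).
\end{gather*}
The second comes from excision and purity. Its first term is pure of weight $i-1$, by Deligne's theorem and \cite{KM}. Its last term vanishes $\ell$-adically for $i\ge N+1$, by Artin's theorem. In rigid cohomology it vanishes at least for $i\ge N+2$. Indeed, it is the de Rham cohomology of the overconvergent tube of $Y'\setminus H$ in affine $N$-space \cite{GK1}. This tube is an increasing union of smooth dagger affinoids of dimension $N$. Their de Rham cohomology vanishes above degree $N$ and is finite dimensional \cite{GK2}, so there is no $\varprojlim^1$ term.

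Thus weights $<n$ occur in $H^i_c(U')$ only for $i=N$ in $\ell$-adic cohomology, and only for $i=N,N+1$ in rigid cohomology. Both theories compute the zeta function of $U'$ (see \cite{ELS} for the second), and this function has rational coefficients. As degrees $N$ and $N+1$ contribute with opposite signs, every conjugate $\beta'\in\bar\Q_p$ of $\beta$ occurs on $H^N_{c,\rig}(U')$.

By the first sequence, the generalized eigenspace of $\beta'$ comes from that in $H^n_\rig(Y')$. The latter maps to zero in $H^n_\rig(Y'\setminus\{0\})$, which has weights $\ge n$ because $Y'\setminus\{0\}$ is smooth \cite{Ch}. So it comes from $H^n_{\{0\},\rig}(Y')$. By excision, this group does not change when the hyperplane at infinity is added to $Y'$. Hence $\beta'$ is an eigenvalue on the space $\Lambda$ attached in \S3 to the affine equation of $Y'$. This equation has the same divided powers as $f$, so Theorem \ref{padic} gives $|\beta'|\le|q^\lambda|$. As this holds for all conjugates, $\beta\in q^\lambda\bar\Z$.
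\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Let $i:Z\to Y$ be the inclusion of an irreducible closed subset of dimension $d$ of the singular locus. We first show:
\begin{equation}\label{generic}
\sH^{n-d}(i^!\Ql)\text{ is $q^\lambda$-divisible on a dense open subset of } Z.
\end{equation}
We may assume that $Y$ is a hypersurface in $\A^{n+1}$. Choose a coordinate projection $\A^{n+1}\to\A^d$ which is generically \'etale on $Z$. By generic base change \cite[Th.~1.9]{De2}, the stalk of $\sH^{n-d}(i^!\Ql)$ at a general closed point $z$ is $H^{n-d}_{\{z\}}(\bar Y\cap\bar A)$, where $A\cong\A^{n+1-d}$ is the fibre through $z$. Lemma \ref{slice} ii) and Theorem \ref{ladic} give \eqref{generic}.

Next we show that all simple constituents of the perverse sheaf $\sN$ in \eqref{N} are $q^\lambda$-divisible. If not, choose one which is not, say $\IC_Z(L)$, with $d=\dim Z$ maximal. Let $Z^\circ\subset Z$ be a smooth dense open subset such that \eqref{generic} holds on it, the constituents with support $Z$ are lisse on it, and it avoids the supports of constituents which do not contain $Z$. Since $\IC_Z(L)$ is the intermediate extension from $Z^\circ$, some closed point $z\in Z^\circ$ has an eigenvalue $\beta\notin|k(z)|^\lambda\bar\Z$ on $L_z$.

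For each constituent $P$, consider the generalized $\beta$-eigenspace of $\sH^*(i^!P)_z$. If the support of $P$ strictly contains $Z$, then $P$ and $i^!P$ are $q^\lambda$-divisible, so this space is zero. If the support is $Z$, it lies in degree $-d$. There is thus no cancellation, and $\beta$ occurs on $\sH^{-d}(i^!\sN)_z$. After shrinking $Z^\circ$ beforehand, $i^!\IC_Y$ lies in degrees $>-d$ on it. So $\sH^{-d}(i^!\sN)_z=\sH^{n-d}(i^!\Ql)_z$, which contradicts \eqref{generic}.

Let $\sN^\vee$ be the Verdier dual of $\sN$. A constituent $\IC_Z(L)$ of $\sN$ is pure of some weight $w\le n-1$. An eigenvalue $\beta$ on $L_z$ satisfies $\beta\bar\beta=|k(z)|^{w-d}$. The corresponding constituent of $\sN^\vee(-n)$ is $\IC_Z(L^\vee(d-n))$, and the corresponding eigenvalue is
\[
|k(z)|^{n-d}/\beta=|k(z)|^{n-w}\,\bar\beta\in|k(z)|^\lambda\bar\Z .
\]
So $\sN^\vee(-n)$ is $q^\lambda$-divisible as well. The map $\Ql[n]\to\D_Y[n]$ factors through $\IC_Y$, with kernel $\sN$ and cokernel $\sN^\vee(-n)$. This proves the theorem.
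\end{proof}

\section{The proof of Theorem \ref{main} and of the related statements}

We return to the regular model $X$, with inclusions $i:Y\to X$ and $j:V\to X$. Since $X$ is regularly embedded in a projective space over $R$, Gabber's purity theorem \cite{Fu} shows that its dualizing complex relative to $R$ is $\Ql(n)[2n]$. Hence $i^!\Ql=\D_Y(-1)[-2]$, and there is an exact triangle
\begin{equation}\label{tri}
\D_Y(-1)[-2]\to\Ql\to i^*Rj_*\Ql\to{}.
\end{equation}
By proper base change, $R\Gamma(\bar Y,i^*Rj_*\Ql)=R\Gamma(I,R\Gamma(\bar V))$. For a quasi-unipotent representation $M$, the groups $H^0(I,M)$ and $H^1(I,M)$ are the kernel and the cokernel of the monodromy operator $M^u\to M^u(-1)$, and the higher groups vanish. Put
\[
a(V)=\sum_m(-1)^m\Tr\big(\Phi\mid H^m(\bar V)^u\big).
\]
Taking traces in \eqref{tri}, we obtain
\begin{equation}\label{trace}
|Y(k)|-q\,|Y|^*=(1-q)\,a(V).
\end{equation}
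The rational number $|Y|^*$ is the trace of $F$ on $R\Gamma(\bar Y,\D_Y)$, so it is an integer by Theorem \ref{dual} with $\lambda=0$. Then $a(V)$ is rational, and it is an integer by \cite[Th.~1.5 i)]{E2}.

\begin{proof}[Proof of Theorem \ref{sp}]
The unit and the Kummer class of a uniformizer define a morphism
\[
\Ql\oplus\Ql(-1)[-1]\to i^*Rj_*\Ql .
\]
It is bijective on $\sH^0$ and injective on $\sH^1$. For $m\ge1$, \eqref{tri} gives $\sH^m(i^*Rj_*\Ql)=\sH^{m-1}(\D_Y)(-1)$. So the eigenvalues on the stalks of its cone are those of the cone of $\Ql\to\D_Y$, twisted by $(-1)$. By Theorem \ref{dual} for $Y_\red$, this cone is $q^\kappa$-divisible. Hence so is its cohomology on $\bar Y$.

This cohomology is $R\Gamma(I,C)$, where $C$ is the cone of $R\Gamma(\bar Y)\to R\Gamma(\bar V)$. Each $H^m(C)^I$ is a quotient of $H^m(I,C)$, so it is $q^\kappa$-divisible. The kernels of the powers of the monodromy operator filter $H^m(C)^u$, and the graded pieces embed in $H^m(C)^I(-s)$ with $s\ge0$. So $H^m(C)^u$ is $q^\kappa$-divisible. We conclude by exactness of $M\mapsto M^u$.
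\end{proof}

\begin{prop}\label{aV}
Under $(C_\kappa)$ or $(H_\kappa)$, one has $a(V)\equiv\sum_{a<\kappa}r_aq^a$ modulo $q^\kappa$.
\end{prop}

\begin{proof}
The subspaces $H^m_\alg$ contribute $\sum r_aq^a$. Under $(C_\kappa)$, the quotients $H^m(\bar V)/H^m_\alg$ are $q^\kappa$-divisible, by the theorem of Deligne and Esnault on cohomology with support in codimension $\kappa$ \cite[Appendix, Cor.~0.4]{E2}.

Assume $(H_\kappa)$, with $K$ of characteristic $0$. By Ochiai \cite[Th.~B, D]{Oc}, for every lifting of $F$, the alternating sum of its traces on the $H^m(\bar V)$ is an integer, and equals the same sum for the $D_{\rm pst}(H^m(\bar V,\Q_p))$. Averaging over the liftings gives
\[
a(V)=\sum_m(-1)^m\Tr\big(\Phi\mid D_{\rm pst}(H^m(\bar V,\Q_p))^I\big).
\]
By comparison with Betti cohomology, for $a<\kappa$ the cycles span a subrepresentation $\Q_p(-a)^{r_a}$ of $H^{2a}(\bar V,\Q_p)$. By $(H_\kappa)$, after dividing by these, the Hodge filtration has all its jumps in degrees $\ge\kappa$, for every $m$. By weak admissibility, all slopes of $D_{\rm pst}$ of the quotients are $\ge\kappa$. This proves the congruence.

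Assume $(H_\kappa)$, with $K$ of characteristic $p$. Choose a finitely generated $k$-subalgebra $R_0\subset R$ and a smooth dense open $U\subset\Spec R_0$, such that $V$ and the cycles come from a smooth projective morphism $g$ to $U$ with constant Hodge numbers. Let $\sF$ be the quotient of $R^mg_*\Q_\ell$ by the subsheaf corresponding to $H^m_\alg$. At a closed point of $U$, the Newton polygon of $H^m$ lies above the Hodge polygon, by \cite{KM} and \cite[Th.~8.39]{BO}. If $m$ is odd or $m\ge2\kappa$, all slopes are therefore $\ge\kappa$. If $m=2a<2\kappa$, any $r_a+1$ slopes have sum at least $ar_a+\kappa$. The cycles account for $r_a$ slopes equal to $a$, so all the others are $\ge\kappa$. Thus $\sF$ is $q^\kappa$-divisible.

It remains to pass to the point $\Spec K\to U$. This is a case of the valuative criterion for integrality of \cite{LZ1}, and we recall the argument. Take a regular alteration $B\to\Spec R_0$ such that the inverse image $U'$ of $U$ is the complement of a strict normal crossing divisor, and such that $\sF|_{U'}$ has a lattice which is constant modulo $\ell^2$. After a finite extension of $K$, the map from $\Spec R$ lifts to $B$. Let $b$ be the image of the closed point. The Galois group of $K$ acts on the stalk of $\sF$ through the fundamental group of the part of the henselization $B_{(b)}$ lying over $U'$. The geometric part of this group acts through some $\Z_\ell(1)^e$ by Abhyankar's lemma, and unipotently by Grothendieck's monodromy theorem. Its invariants are the stalk at $b$ of the direct image of $\sF|_{U'}$, so they are $q^\kappa$-divisible. The kernels of the monomials of given degree in the $e$ monodromy operators filter the stalk of $\sF$. The graded pieces embed in sums of twists by $(-s)$, $s\ge0$, of the invariants. Hence $H^m(\bar V)/H^m_\alg$ is $q^\kappa$-divisible.
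\end{proof}

In both characteristics, the comparison with the Hodge numbers also shows that $(H_\kappa)$ forces $r_a=h^{a,a}(V)$ for $a<\kappa$.

\begin{proof}[Proof of Theorem \ref{main}]
By the Grothendieck--Lefschetz trace formula and Theorem \ref{sp}, the integer $|Y(k)|-a(V)$ lies in $q^\kappa\bar\Z$. Now apply Proposition \ref{aV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Combine Theorem \ref{main} with Proposition \ref{criteria}. For the last assertion put $\lambda=\kappa-1$. The inequality in ii) can be written $(c-\lambda m)(p-1)>c(m-2)$. If $c>\lambda m$, then $c/(c-\lambda m)\le\lambda m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The congruence follows from \eqref{trace} and Proposition \ref{aV}. For the equivalence, rewrite \eqref{trace} as
\begin{equation}\label{defect}
(1-q)\big(|Y(k)|-a(V)\big)=q\big(|Y|^*-|Y(k)|\big).\qedhere
\end{equation}
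\end{proof}

\section{Comments and open questions}

\noindent 6.1. Suppose that $Y_\red$ has only ordinary singularities, that is, isolated singular points $z$ whose projectivized tangent cones $Z_z\subset\P^n$ are smooth. Blowing them up resolves $Y_\red$. Poincar\'e duality on the resolution and on the $Z_z$ gives
\[
|Y|^*-|Y(k)|=(1-q)\sum_z\big(|Z_z(k)|-|\P^{n-1}(k)|\big),
\]
where $z$ runs over the rational singular points. By \eqref{defect},
\begin{equation}\label{ordinary}
|Y(k)|-a(V)=q\sum_z\big(|Z_z(k)|-|\P^{n-1}(k)|\big).
\end{equation}
If $z$ has multiplicity $m$, its term in the sum is divisible by $q^{\lceil(n+1)/m\rceil-1}$, by Ax's theorem \cite{Ax}. So in this case, under $(C_\kappa)$ or $(H_\kappa)$, the inequalities $n+1>(\kappa-1)m$ imply \eqref{cong} for every $p$.

\medskip
\noindent 6.2. The strict inequality $c>(\kappa-1)m$ is needed. Let $m\ge2$, $\kappa\ge2$, $p\equiv1$ modulo $m$, and $n+1=(\kappa-1)m$. Let $X\subset\P^{n+1}_{\Z_p}$ be defined by
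\[
x_1^m+\dots+x_{n+1}^m=p\,x_0^m .
\]
It is regular. Its special fibre is the cone over a Fermat hypersurface $Z$, with $c=(\kappa-1)m$ at the vertex. The number $|Z(\F_p)|-|\P^{n-1}(\F_p)|$ is a sum of Jacobi sums, indexed by the tuples $(j_i)$ with $0<j_i<m$ and $m\mid\sum j_i$. By Stickelberger's theorem their valuations are $\sum j_i/m-1$. The minimum $\kappa-2$ is attained exactly once. By \eqref{ordinary}, $|Y(\F_p)|-a(V)$ has valuation $\kappa-1$. So for every $m$, the conclusion of Theorem \ref{sp} fails, as does that of Theorem \ref{dual} for $\lambda=\kappa-1$.

For $m=2$, $V$ is a quadric of odd dimension. It satisfies $(C_\kappa)$ and $(H_\kappa)$, and \eqref{cong} itself fails. Here $\gamma_{(\kappa-1)(p-1)}(f)\ne0$ by \eqref{nu}. So the factor $\m$ cannot be removed from the definition of $(F_\lambda)$.

\medskip
\noindent 6.3. The natural numerical statement is that $c>(\kappa-1)m$ suffices for every $p$. We have proved it for double points, for ordinary singularities, and for all singularities when $p-1>(m-2)((\kappa-1)m+1)$. For the remaining primes $p\ge m$, Corollary \ref{cor} requires a bound on $c$ which is larger by the factor $(p-1)/(p-m+1)$. For $p<m$ its part ii) gives nothing. We do not know whether the natural statement holds in these cases. Condition $(F_\lambda)$ cannot decide this, since $\sum x_i^{p+1}$ lies in $\m^{[p]}$ in any number of variables.

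\medskip
\noindent 6.4. Assume $(F_{\kappa-1})$. Under $(C_\kappa)$, or under $(H_\kappa)$ in equal characteristic, our proof works degree by degree. For $m=2a<2\kappa$, the eigenvalue $q^a$ occurs on $H^m(\bar Y)$ with multiplicity $r_a$. All other eigenvalues, in all degrees, lie in $q^\kappa\bar\Z$. Under $(H_\kappa)$ in unequal characteristic we control only alternating sums of traces, because that is what Ochiai's theorem compares. The degreewise $\ell$-adic statement hoped for in \cite[5.4]{E2} is not proved here in that case.

\end{document}
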